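# On the Phase Diagram of Open Two-Species Exclusion Processes with Unequal Exchange Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonequilibrium stationary state (NESS) of the open two-species TASEP in which the exchange $1\,2\to2\,1$ has an arbitrary rate $v$ and the other exchanges have rate 1. Ayyer, Lebowitz and Speer found the phase diagram for $v=1$ under two constraints on the boundary rates, one at each end. We show that the constraint at the right end alone suffices, for every $v$. The limiting currents and bulk densities are explicit functions of the rates and of one number attached to the left boundary. We compute this number for three families of left boundaries. For the main family we use a matrix product which maps the one-species process on a half line to the two-species process. This gives exact phase diagrams, with unequal bulk rates, in which the type 2 current takes both signs.

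## 1. Introduction

A driven lattice gas placed between two reservoirs settles into a NESS whose currents may be fixed by either reservoir or by the bulk. With one conserved quantity the selection follows an extremal current principle [K], which for the totally asymmetric simple exclusion process (TASEP) is a theorem [L1, DEHP]. With two conserved quantities much less has been proved.

We consider the two-species TASEP on the sites $1,\dots,L$. Site $i$ holds a hole ($\tau_i=0$) or a particle of type 1 or 2, and the rates are those of Table 1.

| Site 1 | Bulk | Site $L$ |
|---|---|---|
| $0\to1$, rate $\alpha_1$ | $1\,0\to0\,1$, rate $1$ | $1\to0$, rate $\beta_1$ |
| $0\to2$, rate $\alpha_2$ | $2\,0\to0\,2$, rate $w$ | $1\to2$, rate $\beta_2$ |
| $2\to1$, rate $\alpha_3$ | $1\,2\to2\,1$, rate $v$ | $2\to0$, rate $\beta_3$ |

*Table 1. The rates.*

Ayyer, Lebowitz and Speer [ALS] found the phase diagram when $v=w=1$, $\alpha_1=\alpha_3$ and $\beta_1=\beta_3$. The model then has two *colorings*, that is, two projections onto a one-species TASEP. With only one coloring they obtained monotonicity of the currents when $v=w=1$, and exact currents when type 2 particles cannot exit at one end. They also gave matrix solutions for general $v,w$, in all of which the type 2 current vanishes.

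Later exact work on hierarchical models has mostly kept the bulk rates equal. It includes the integrable boundaries of [CMRV], their matrix solution [CEMRV], further phase diagrams [AR, AFR], and half-line stationary measures with injection of first class particles only [BT]. For unequal rates the currents of the uniform system are known from the Bethe ansatz [C, CZ1]. Cantini and Zahra [CZ2, Z] used them in a heuristic selection principle for the open system. Unequal rates which admit product measures, here $v+w=1$, are treated in [KK, SZ].

In this paper $w=1$, $v>0$ is arbitrary, and so is the left boundary. Section 2 states the results. They cover a six-parameter family containing the four-parameter family of [ALS], together with an open set of the remaining rates. In Section 3 we give a coupling which works for unequal rates. In Section 4 we derive identities for the maximum of a random walk attached to the configuration, and in Section 5 we use them to find the currents and densities. Section 6 gives the matrix solution.

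We write $a=\alpha_1+\alpha_2$ and $b=\beta_1+\beta_2$, and assume $a,\beta_1,\beta_3>0$. The empty configuration can then always be reached, so the NESS $\mu_L$ is unique. Its signed currents satisfy $J_0+J_1+J_2=0$. Exchanging type 1 particles with holes, left with right, $v$ with $w$, and $\alpha_i$ with $\beta_i$ turns each result into one for $v=1$ and arbitrary $w$.

## 2. Coloring and the phase diagram

Color both types of particle black: $\xi_i=1$ if $\tau_i\neq0$, and $\xi_i=0$ otherwise. Since $w=1$, $\xi$ is a TASEP with entrance rate $a$ whose exit rate is $\beta_1$ or $\beta_3$, according to the type at site $L$. Put $\beta=\min(\beta_1,\beta_3)$. We assume throughout that

$$\beta_1=\beta_3\qquad\text{or}\qquad \beta\ge\min(a,\tfrac12).\tag{H}$$

Define

$$h=\begin{cases}1-a,& a<\frac12,\ a\le\beta,\\ \beta,&\beta<\frac12,\ \beta<a,\\ \frac12,& a,\beta\ge\frac12,\end{cases}\qquad\qquad j=h(1-h),$$

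and let $\nu$ be the Bernoulli measure with hole density $h$. We use the following facts about the one-species TASEP with rates $a,\beta$ [L1, DEHP], [L3, Part III, §3].

**(F)** The current tends to $j$ as $L\to\infty$. The NESS seen from site $x$ tends to $\nu$ if first $L\to\infty$ and then $x\to\infty$. Unless $a=\beta<\frac12$, it tends to $\nu$ whenever $x$ and $L-x$ both diverge.

We also use that translation invariant stationary measures of the TASEP on $\mathbb Z$ are mixtures of Bernoulli measures [L2, Chap. VIII]. We need (F) only after averaging over $x$. In that form it extends to rates above 1: any limit is a mixture with current $j$, and if $j<\frac14$ it is stochastically comparable to $\nu$, by lowering the large rate to 1. Either way it equals $\nu$.

Under the basic coupling, $\xi$ lies between the one-species systems with exit rates $\beta_1$ and $\beta_3$. By (H) these have the same $h$, so (F) holds for $\xi$. In particular $J_0\to-j$, and it remains to find $J_1$.

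For $0\le z\le m:=\min(v,1-h)$ set

$$r(z)=\Big(1-\frac zv\Big)\Big(1-\frac h{1-z}\Big),\qquad \rho(z)=1-h-r(z),\qquad \Phi(z)=j+(z-h)\,r(z).\tag{2.1}$$

These will be the type 2 density, the type 1 density and the type 1 current of a uniform state. They agree with [C, CZ1], where $z$ is a Riemann variable.

The function $r$ decreases strictly from $1-h$ to $0$, and

$$\sigma(z):=-\frac{r'(z)}{r(z)}=\frac1{v-z}+\frac1{1-h-z}-\frac1{1-z}$$

is positive and increasing. Since $d\Phi/d\rho=h-z+1/\sigma(z)$, it follows that **$\Phi$ is a strictly concave function of $\rho$**. Also $\Phi(0)=0$ and $\Phi(m)=j$.

Let $z^*$ be the maximizer of $\Phi$. It equals $m$ if $m\le h$, and otherwise it is the root in $(h,m)$ of $(z-h)\sigma(z)=1$. The inequality $b<z^*$ can hold only if $\beta_1=\beta_3=h<\frac12$ and $z^*<m$. In that case $\Phi(b)\ge j$, and we let $b^+\in(z^*,m]$ be the solution of $\Phi(b^+)=\Phi(b)$.

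**Theorem 2.1.** *There is a number $z_0\in[0,z^*]$, depending only on $v,\alpha_1,\alpha_2,\alpha_3$ and $h$, such that as $L\to\infty$*

$$J_0\to-j,\qquad J_1\to\Phi\big(\min(z_0,b)\big).$$

**Theorem 2.2.** *Exclude the coexistence sets $a=\beta<\frac12$ and $z_0=b<z^*$. For $0\le s<t\le1$, the fractions of the sites in $[sL,tL]$ holding types $0,1,2$ converge in probability to $h,\rho(\hat z),r(\hat z)$, with $\hat z$ as in Table 2.*

| Phase | Region | $\lim J_1$ | $\hat z$ |
|---|---|---|---|
| Left limited | $z_0<\min(b,z^*)$ | $\Phi(z_0)$ | $z_0$ |
| Maximal | $z_0=z^*\le b$ | $\Phi(z^*)$ | $z^*$ |
| Right limited | $b<z_0$ | $\Phi(b)$ | $b^+$ |

*Table 2. Phases of the type 1 particles.*

**Theorem 2.3.** *The number $z_0$ has the following values and bounds.*

*(a) If $(\alpha_1,\alpha_2,\alpha_3)=(p,1-p,vp)$ with $0\le p\le1$, then $z_0=\min(vp,z^*)$. For any left boundary with $a=1$,*
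$$\min(v\alpha_1,\alpha_3,z^*)\le z_0\le\max(v\alpha_1,\alpha_3).$$

*(b) Suppose $\alpha_2=0$ and $\alpha_1-\alpha_3=1-v$. If $z^*<1-\alpha_1\le m$ then $\Phi(z_0)=\Phi(1-\alpha_1)$. Otherwise $z_0=z^*$.*

*(c) If $\alpha_3=0$ then $\Phi(z_0)=\alpha_1j/a$.*

*(d) If $0<c<m$, $a\ge1-c$ and $\alpha_3\ge v-c$, then $\Phi(z_0)\ge\Phi(c)-c\,\alpha_2\,j/(av)$.*

**Remark 2.4.** (a) For $v=1$ we have $\Phi(z)=z(1-z)$ and $r(z)=1-h-z$. If also $\alpha_1=\alpha_3$, the second coloring gives $z_0=\min(\alpha_1,z^*)$. We then recover the currents of [ALS, §2], and their densities off the shock lines. Theorem 2.3(c) is the mirror image of [ALS, Remark 2.2].

(b) In the right limited phase the currents and densities are explicit whatever the left boundary is. By Theorem 2.3(d) with $c=z^*$, this phase contains an open set of the six parameters $(v,\alpha_1,\alpha_2,\alpha_3,\beta,\beta_2)$.

(c) We have no closed formula for $z_0$ for a general left boundary; it is defined by a half-line problem. We do not determine the profiles on the coexistence sets, and we do not treat the case where both $v$ and $w$ differ from 1.

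## 3. Coupling and monotonicity of currents

The following result extends [ALS, Theorem 3.2] from $v=1$ to all $v$.

**Theorem 3.1.** *Let $\beta_1=\beta_3$. For every $L$, the current $J_1$ is nondecreasing, and $J_2$ nonincreasing, in $\alpha_3$, in $\beta_2$, and in $\alpha_1$ at fixed $a$.*

We compare only configurations with the same holes. Write $\tau\preceq\tau'$ if $\xi=\xi'$ and every type 1 particle of $\tau$ is of type 1 in $\tau'$. For measures, $\mu\preceq\mu'$ means that they have such a coupling. Regard the types as labels on the black particles, and drive both systems by the same Poisson clocks:

- On each bond, a rate 1 clock moves a particle, with its label, to an empty site on its right. A rate $v$ clock performs $1\,2\to2\,1$.
- At site 1, a rate $a$ clock fills a hole, with label 1 if an independent uniform variable is below $\alpha_1/a$. A rate $\alpha_3$ clock performs $2\to1$.
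- At site $L$, when $\beta_1=\beta_3$, a rate $\beta$ clock removes a particle. A rate $\beta_2$ clock performs $1\to2$.

Each of these operations preserves $\preceq$.

*Proof of Theorem 3.1.* None of the changes affects $\xi$ or $J_0$. Raising $\alpha_1$ or $\alpha_3$ raises $\mu_L$ in the order $\preceq$, and so raises $J_1=b\,\mu_L(\tau_L=1)$. Raising $\beta_2$ lowers $\mu_L$, and so raises $J_1=\alpha_1\mu_L(\tau_1=0)+\alpha_3\mu_L(\tau_1=2)$. ∎

We now pass to infinite systems, following the approach of [L1].

- A *bulk state* is a translation invariant stationary probability measure on $\mathbb Z$ whose $\xi$-marginal is $\nu$.
- A *bulk limit* of a measure on a half line is a limit point of the Cesàro averages of its translates.
- A *left state* is a stationary probability measure on $\{1,2,\dots\}$, with the left boundary of Table 1, all of whose bulk limits have $\xi$-marginal $\nu$.

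The bulk limits of a left state are bulk states with the same currents; in particular $J_0=-j$. By (F), every limit point of $\mu_L$ is a left state. Since $\nu$ is ergodic, a stationary measure dominated by a left state is a multiple of a left state. Likewise a translation invariant stationary measure dominated by a bulk state is a multiple of a bulk state.

**Lemma 3.2.** *There is a left state $\mu^-$ with $\mu^-\preceq\mu$ for every left state $\mu$. Its current $K:=J_1(\mu^-)$ is the largest type 1 current of any left state.*

*Proof.* We first show that all left states have the same $\xi$-marginal. Given two such marginals, take a stationary measure for their basic coupling. Any bulk limit of it is translation invariant and stationary, hence carried by ordered pairs [L2, Lemma VIII.3.2]. Both marginals of this limit are $\nu$, so it is carried by equal pairs. The mean flow of discrepancies into $[1,x]$ therefore tends to zero on average over $x$.

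Discrepancies are never created, and one at site 1 is destroyed at rate $a$. By stationarity, site 1 almost surely carries none. A leftmost discrepancy elsewhere could be brought to site 1 with positive probability, by filling the sites to its left and then ringing the bonds in turn. So there are no discrepancies.

Now start the process from this common marginal, with every label equal to 2. The initial law is below the law at any later time, so the law increases with time. Its limit $\mu^-$ is stationary, and it is below every left state. Finally, in a left state $J_1=\alpha_1j/a+\alpha_3\,\mu(\tau_1=2)$, which is largest for $\mu^-$. ∎

## 4. A random walk

Fix $c\in(0,m)$ and put $\lambda_0=1-c$, $\lambda_2=v-c$. Given $\tau$, take independent steps $Y_i$ as follows. If $\tau_i=1$, then $Y_i$ is exponential with rate $c$. If $\tau_i=s\in\{0,2\}$, then $-Y_i$ is exponential with rate $\lambda_s$. This choice is suggested by stationary last passage percolation [BCS]. The fact that $w$ will play no role in Lemma 4.1 is related to the interchangeability of exponential queues [W].

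We write $\mathbb E,\mathbb P$ for averages over the steps, and $\langle\cdot\rangle$ for averages over $\tau$. The mean steps are $\varphi(1)=1/c$ and $\varphi(s)=-1/\lambda_s$. Put $A=1/c+1/\lambda_2$. For densities with $\rho_0=h$ and currents with $J_0=-j$, direct substitution gives

$$\sum_s\varphi(s)\rho_s=A\big(r(c)-\rho_2\big),\qquad \sum_s\varphi(s)J_s-1=A\big(J_1-\Phi(c)\big).\tag{4.1}$$

For a window $[x,y]$, let $S=Y_x+\dots+Y_y$. Let $M$ be the largest of the partial sums starting at $x$, the empty sum included, and let $M'=M-S$. Write $M^+$ for the corresponding maximum in $[x+1,y]$. Let $\partial_i=\partial/\partial Y_i$, and let $\mathcal L$ be the generator.

**Lemma 4.1.** *Let $G=\Gamma(M,S)$, where $\Gamma$ is $C^1$ with bounded gradient. The exchanges inside the window contribute $\mathbb E[\partial_yG-\partial_xG]$ to $\mathcal L\,\mathbb EG$.*

*Proof.* It suffices to show that the bond $(i,i+1)$ contributes $\mathbb E[\partial_{i+1}G-\partial_iG]$. With the other steps fixed, $G=H(D,T)$, where $D=Y_i+Y_{i+1}$ and $T=\max(0,Y_i,D)$. Hence

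$$\partial_{i+1}G-\partial_iG=-\partial_TH\cdot\mathbf 1\{Y_i>\max(0,D)\}.$$

This vanishes unless $(\tau_i,\tau_{i+1})=(1,s)$ with $s\ne1$. The only other exchange is $2\,0\to0\,2$. It leaves $T=0$ and the law of $D$ unchanged, so it contributes nothing.

For the pair $(1,s)$ the exchange rate is $\omega=c+\lambda_s$. The variable $E=\min(Y_i,-Y_{i+1})$ is exponential with rate $\omega$ and independent of $D$. Writing $D_+=\max(D,0)$, we have $T=D_++E$ before the exchange and $T=D_+$ after it. The contribution is

$$\omega\,\mathbb E\big[H(D,D_+)-H(D,D_++E)\big]=-\mathbb E\,\partial_TH(D,D_++E),$$

as required. ∎

We next add the transitions at the two ends of the window. Let $\iota_x$ be the instantaneous current of $\varphi$ through the bond, or boundary, to the left of $x$. In a stationary state $\langle\iota_x\rangle=\sum_s\varphi(s)J_s$.

At the right end, $M$ depends on $Y_y$ only if $\tau_y=1$. By the memoryless property, replacing this particle by a type 0 or 2 changes $\mathbb Ef(M)$ by $-c^{-1}\mathbb E[f'(M);M'=0]$. Let $\kappa$ be one minus $c^{-1}$ times the total rate of such replacements. Then $\kappa$ is bounded, and

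$$\kappa=1-b/c\qquad\text{if }y=L.$$

At the left end, $M=\max(0,Y_x+M^+)$. Hence $\mathbb EM=\varphi(\tau_x)+\mathbb EM^++I_{\tau_x}$, where $I_1=0$ and $I_s=\lambda_s^{-1}\mathbb Ee^{-\lambda_sM^+}$ for $s=0,2$. With Lemma 4.1 this gives

$$\mathcal L\,\mathbb EM=\iota_x-1+\vartheta+\kappa\,\mathbb P(M'=0),\qquad \vartheta=\mathbb P(M=0)+\sum_{s\to s'}\text{rate}\cdot(I_{s'}-I_s).\tag{4.2}$$

The sum runs over the transitions through the left end which change $\tau_x$ from $s$ to $s'$. Note that $\vartheta=0$ when $\tau_x=1$.

We need two smoothed versions of (4.2). Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. For large $R$ put

$$g(u)=\int_0^u\chi(t/R)\,dt,\qquad N=g(M)-S.$$

Then $M'-2R\le N\le M'$, and uniformly in $\tau$ and the window,

$$\mathcal L\,\mathbb Eg(M)=(\iota_x-1)\,\mathbb Eg'(M)+\kappa\,\mathbb E[g'(M);M'=0]+O(1/R),\tag{4.3}$$

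$$\mathcal L\,\mathbb Eg(N)=(\iota_{y+1}-1)\,\mathbb Eg'(N)-(\iota_x-1)\,\mathbb E\big[g'(N)(1-g'(M))\big]+O(1/R).\tag{4.4}$$

To see (4.3), note that $g(M)=g(Y_x+M^+)$ is smooth in $Y_x$, with second derivative $O(1/R)$. By Taylor's formula the left end contributes $\iota_x\,\mathbb Eg'(M)+O(1/R)$.

For (4.4), note that $G=g(N)$ is unchanged if $M$ is replaced by the maximum for $[x,y-1]$. Indeed, when the two maxima differ we have $M=S$, and both expressions vanish. So $G$ is smooth in $Y_x$ and $Y_y$, with second derivatives $O(1/R)$, and

$$\partial_yG=-g'(N),\qquad \partial_xG=-g'(N)(1-g'(M)).$$

The two ends contribute $\iota_x\mathbb E\partial_xG-\iota_{y+1}\mathbb E\partial_yG+O(1/R)$. Lemma 4.1 now gives (4.4).

In a bulk state the empirical density of type 2 particles exists almost surely. We write it as $r(Z)$, with $Z\in[0,m]$.

**Lemma 4.2.** *In every bulk state, $J_1=\langle\Phi(Z)\rangle$.*

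*Proof.* The variable $Z$ is translation invariant and conserved, so conditioning on $Z$ lying in a given set yields another bulk state. If $Z=0$ there are no type 1 particles, and if $Z=m$ there are no type 2 particles. The claim is clear in both cases.

Suppose next that $c-\varepsilon\le Z<c$ almost surely, and take the window $[1,n]$. By (4.1) the walk has negative drift, so $\langle\mathbb P(M'=0)\rangle\to0$ as $n\to\infty$. As in Loynes' argument [Lo],

$$\langle I_{\tau_1}\rangle=\langle\mathbb EM\rangle-\langle\mathbb EM^+\rangle-\langle\varphi\rangle .$$

By translation invariance, $\langle\mathbb EM\rangle-\langle\mathbb EM^+\rangle$ is the mean gain in $M$ from adding a last step. This gain is $c^{-1}\langle\mathbb P(M'=0)\rangle$. Thus $\langle I_{\tau_1}\rangle\to-\langle\varphi\rangle=O(\varepsilon)$.

Let $\lambda=\min(\lambda_0,\lambda_2)$ and $\theta=\lambda/\max(\lambda_0,\lambda_2)$. We have $|\vartheta|\le C\,\mathbf 1\{\tau_1\ne1\}\,\mathbb Ee^{-\lambda M^+}$, so Hölder's inequality gives $\langle|\vartheta|\rangle\le C\langle I_{\tau_1}\rangle^\theta$. Averaging (4.2) and using (4.1), we find $J_1=\Phi(c)+O(\varepsilon^\theta)$. The constants are uniform, and $\theta$ is bounded below, for $c$ in compact subsets of $(0,m)$.

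For a general bulk state, cut a compact subinterval of $(0,m)$ into pieces of length $\varepsilon$ and condition on each piece. Let $\varepsilon\to0$, and then let the subinterval increase to $(0,m)$. ∎

The weights in (4.3) and (4.4) vary slowly in time. The next lemma uses this to split a stationary measure into stationary parts. Put

$$B_c=\Big\{\tau:\ \limsup_{n\to\infty}\frac1n\sum_{i=1}^n\varphi(\tau_i)\le0\Big\}.$$

By (4.1), a bulk state carried by $B_c$ has $Z\le c$ almost surely. By Fatou's lemma, the bulk limits of a left state carried by $B_c$ have $\langle\rho(Z)\rangle\le\rho(c)$.

**Lemma 4.3.** *Let $W_x=\mathbb E\,\Gamma_R(M,S)$ for the window $[x,L]$, where $0\le\Gamma_R\le1$ is $C^1$ with gradient $O(1/R)$. Consider*

1. *the measure $W_1\mu_L$, seen from site 1;*
2. *the average over $2\le x\le n$ of $W_x\mu_L$, seen from site $x$;*
3. *the average over $2\le x\le n$ of $W_x\mu_L$, seen from site $L$.*

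*Let $L\to\infty$, then $n\to\infty$, then $R\to\infty$, along subsequences. Each limit is stationary for the corresponding infinite system, and is dominated by the limit obtained with $W=1$. In case 2 it is translation invariant. If $\Gamma_R=0$ for $M\ge2R$, then in cases 1 and 2 it is carried by $B_c$.*

*Case 2 also holds with $\mu_L$ replaced by a stationary measure on $(-\infty,L]$, and with $x$ ranging over the $n$ sites to the left of $L$.*

*Proof.* Domination is clear. A single transition changes $W_x$ by $O(1/R)$, and so does moving $x$ by one site. The latter gives translation invariance in case 2.

By Lemma 4.1, $\mathcal LW_x=O(1/R)$ uniformly in the window. For a local function $f$, it follows that

$$0=\langle\mathcal L(W_xf)\rangle=\langle W_x\,\mathcal Lf\rangle+O(1/R).$$

This gives stationarity of the limit.

Under the last hypothesis, $W_x\le\mathbb P(Y_x+\dots+Y_{x+\ell}\le2R)$ whenever $x+\ell\le L$. The right side is a local function, so the bound passes to the limit at fixed $R$. By Chebyshev's inequality, its infimum over $\ell$ vanishes outside $B_c$. The limit at fixed $R$ is therefore dominated by the restriction to $B_c$ of the limit for $W=1$. This domination persists as $R\to\infty$. ∎

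## 5. Currents and densities

By Lemma 4.2, $0\le K\le\Phi(z^*)$. We **define** $z_0\in[0,z^*]$ by $\Phi(z_0)=K$. It depends only on $v$, the $\alpha_i$ and $h$.

A bulk limit of $\mu^-$ has $\langle\Phi(Z)\rangle=\Phi(z_0)$. By Jensen's inequality its mean type 1 density is at least $\rho(z_0)$. Since $\mu^-$ lies below every left state,

$$\langle\rho(Z)\rangle\ge\rho(z_0)\quad\text{in every bulk limit of every left state.}\tag{5.1}$$

*Proof of Theorem 2.1.* Let $\mu$ be a limit point of $\mu_L$. Fix $c\in(0,m)$ with $c\le b$, and take the window $[1,L]$. Apply Lemma 4.3 to the weights $\mathbb Eg'(M)$ and $1-\mathbb Eg'(M)$. This splits $\mu=\mu'+\mu''$ into multiples of left states, with $\mu''$ carried by $B_c$.

Average (4.3) over $\mu_L$ and pass to the limit. Since $\kappa=1-b/c\le0$, we get $\int(\iota_1-1)\,d\mu'\ge0$. Writing $|\mu'|$ for the total mass, (4.1) turns this into

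$$J_1(\mu')\ge\Phi(c)\,|\mu'|,\qquad\text{with equality if }c=b.\tag{5.2}$$

If $c<z_0$, then (5.1) forces $\mu''=0$. So if $b<z_0$, the choice $c=b$ gives $J_1(\mu)=\Phi(b)$. If $0<z_0\le b$, letting $c\uparrow z_0$ gives $J_1(\mu)\ge K$, and this is trivial when $z_0=0$. Lemma 3.2 gives the opposite inequality. Thus all limit points have the stated current. ∎

*Proof of Theorem 2.2.* Let $\bar\mu$ be a limit point of the average of $\mu_L$ over all translations. By (F) it is a bulk state, and by Theorem 2.1 and Lemma 4.2 it has $\langle\Phi(Z)\rangle=\Phi(\hat z)$.

It suffices to show that $Z=\hat z$ almost surely under $\bar\mu$. For then, when $\ell$ and subsequently $L$ are large, all but a small expected fraction of the blocks of length $\ell$ have nearly the stated densities.

In the maximal phase this is immediate. In the other two phases, by strict concavity, it suffices to prove $\langle\rho(Z)\rangle\le\rho(z_0)$ and $\langle\rho(Z)\rangle\ge\rho(b^+)$, respectively. All limits below are taken along subsequences of the one defining $\bar\mu$.

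**Left limited phase.** Take $z_0<c<\min(b,z^*)$. Then $\Phi(c)>K$, so (5.2) and Lemma 3.2 force $\mu'=0$. Hence $M$ is tight as $L\to\infty$. Since $S\le M$ and $S/L$ has bounded second moment, $\langle\varphi\rangle\le0$ under $\bar\mu$. That is, $\langle\rho(Z)\rangle\le\rho(c)$. Now let $c\downarrow z_0$.

**Right limited phase.** Here $\beta_1=\beta_3=h$. We proceed in three steps.

*Step 1: $Z\ge z_0$ almost surely in every bulk limit of a left state.* By Lemma 3.2 it is enough to show that $Z=z_0$ in the bulk limits of $\mu^-$. If $z_0=z^*$, this follows from Lemma 4.2. Otherwise increase $\beta_2$, which does not change $\mu^-$, until the system is left limited. The preceding paragraph then gives a left state carried by $B_c$ for all $c$ slightly above $z_0$. Since $\mu^-$ lies below this state, its bulk limits have $\langle\rho(Z)\rangle\le\rho(z_0)$. Strict concavity gives $Z=z_0$.

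*Step 2: a stationary probability measure on $(-\infty,L]$, whose bulk limits have $\xi$-marginal $\nu$, has $J_1\le\Phi(b)$.* Take $c=b$ and the window $[x,L]$. Then $\kappa=0$, and (4.3) gives

$$A\big(J_1-\Phi(b)\big)=\big\langle(\iota_x-1)\,(1-\mathbb Eg'(M))\big\rangle+O(1/R).$$

Average over $x$ and apply Lemma 4.3. The right side tends to the integral of $\iota-1$ against a multiple of a bulk state with $Z\le b$. As $b<z^*$, this integral is nonpositive by Lemma 4.2.

*Step 3.* Return to $\mu_L$. Choose $c\in(z^*,b^+)$ so close to $b^+$ that $\Phi(b)<\Phi(c)<\Phi(z_0)$. Average (4.4), for the window $[x,L]$, over $\mu_L$ and over $2\le x\le n$. In the limit of Lemma 4.3 we obtain

$$\int(\iota_{L+1}-1)\,d\pi=\int(\iota-1)\,d\pi'.$$

Here $\pi$ is the limit in case 3 for the weight $\mathbb Eg'(N)$. The measure $\pi'$ is the limit in case 2 for the weight $\mathbb E[g'(N)(1-g'(M))]$.

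The measure $\pi'$ is a multiple of a bulk state. It has $Z\le c$ by Lemma 4.3, and $Z\ge z_0$ by Step 1. Since $\Phi\ge\Phi(c)$ on $[z_0,c]$, the right side is nonnegative. By (F) and Step 2, the left side is at most $A(\Phi(b)-\Phi(c))\,|\pi|$. Hence $\pi=0$.

Now $g'(N)=1$ when $M'\ge4R$. So for each $\varepsilon>0$ there are fixed $R$ and $x$ such that $M'\le4R$ with probability at least $1-\varepsilon$ as $L\to\infty$. Since $S\ge-M'$, we get $\langle\varphi\rangle\ge0$ under $\bar\mu$. That is, $\langle\rho(Z)\rangle\ge\rho(c)$. Let $c\uparrow b^+$. ∎

*Proof of Theorem 2.3(b)–(d).* Part (c) follows from the formula for $J_1$ in the proof of Lemma 3.2.

For the other parts take the window $[1,L]$ and put $e_s=\mathbb Ee^{-\lambda_sM^+}$. In (4.2) we then have

$$\vartheta=\mathbf 1\{\tau_1=2\}\Big(1-\frac{\alpha_3}{\lambda_2}\Big)e_2+\mathbf 1\{\tau_1=0\}\Big[\Big(1-\frac a{\lambda_0}\Big)e_0+\frac{\alpha_2}{\lambda_2}e_2\Big].\tag{5.3}$$

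Under the hypotheses of (d), $\langle\vartheta\rangle\le\alpha_2|J_0|/(a\lambda_2)$. Choose $\beta_2$ so large that $\kappa\le0$. Averaging (4.2) and letting $L\to\infty$ gives

$$A\big(\Phi(\min(z_0,b))-\Phi(c)\big)\ge-\frac{\alpha_2j}{a\lambda_2}.$$

Since $A=v/(c\lambda_2)$, this proves (d).

In (b), suppose first that $z^*=m$. The state in which all labels are 1 is a left state with current $j=\Phi(m)$, so $z_0=z^*$.

Suppose then that $z^*<m$. In this case $h=\beta<a$, and $c_0:=1-\alpha_1=v-\alpha_3\le m$. There are three cases.

- If $c_0\le z^*$, part (d) with $c=z^*$ gives $z_0=z^*$.
- If $c_0=m$, then $m=v$ and $\alpha_3=0$, so $K=j=\Phi(c_0)$.
- If $z^*<c_0<m$, take $c=c_0$ and choose $\beta_2$ so that $b=c_0$. Then $\vartheta=\kappa=0$, and (4.2) gives $\sum_s\varphi(s)J_s=1$ for every $L\geq2$. Hence $J_1\to\Phi(c_0)$. By Theorem 2.1 this limit is $\Phi(z_0)$. ∎

Left boundaries of the form (b) were used, with $v+w=1$, in [KK].

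## 6. Matrix solutions

We now take the left boundary $(p,1-p,z)$, where $z=vp$ and $0<p,z<1$. It represents a reservoir of type 1 and type 2 particles with densities $p$ and $1-p$. We construct stationary measures on the half line from a queue. The queue is a half-line version of the constructions on the ring of Ferrari and Martin [FM] and, for unequal rates, of [AL, AM].

Let $\zeta\in\{0,1\}^{\{1,2,\dots\}}$ be a configuration of *tokens*. Start with an empty queue and read the sites from left to right. At site $i$, add $\zeta_i$ tokens to the queue, and then choose $\tau_i$:

- If the queue is empty, set $\tau_i=1$ with probability $p$, and $\tau_i=2$ otherwise.
- If it is not empty, set $\tau_i=1$ with probability $z$. Otherwise set $\tau_i=0$ and remove a token.

To write this with matrices, let $\langle q|$, $q\ge0$, denote the queue length. Put $\langle q|U=\langle q+1|$ and $\langle q|V=\langle q-1|$, with $\langle0|V=0$. Let $P$ be the projection on $q=0$. Then $UV=1$, $VU=1-P$ and $UP=PV=0$. With

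$$X_1=z+(p-z)P,\qquad X_2=(1-p)P,\qquad X_0=(1-z)V,$$

the probability of $\tau_1,\dots,\tau_n$ given $\zeta$ is

$$\Lambda(\zeta;\tau)=\langle0|\,U^{\zeta_1}X_{\tau_1}\cdots U^{\zeta_n}X_{\tau_n}\,|\mathbb 1\rangle,\tag{6.1}$$

where $|\mathbb 1\rangle$ is the column vector of ones.

**Theorem 6.1.** *Let the tokens perform a TASEP, jumping to the left at rate 1 and leaving from site 1 at rate $1-z$. Then $\Lambda$ intertwines the generator of this process with that of the two-species process on the half line. In particular it maps stationary measures to stationary measures.*

*Proof.* Let $\omega(s,t)$ be the rate of $s\,t\to t\,s$. We claim that for $k=0,1$,

$$\omega(t,s)X_tU^kX_s-\omega(s,t)X_sU^kX_t=z\big(\delta_{t1}X_sU^k-\delta_{s1}U^kX_t\big)+k\,[U,X_s]X_t.\tag{6.2}$$

For $k=0$ this follows from $X_1X_0=zX_0$, $vX_1X_2=zX_2$ and $X_2X_0=0$. For $k=1$ use

$$UX_1=zU,\qquad UX_2=0,\qquad UX_0=1-z,$$

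$$[U,X_1]=(z-p)PU,\qquad[U,X_2]=-X_2U,\qquad[U,X_0]=(1-z)P.$$

Both sides of (6.2) then equal $\mp(1-z)X_1$ for $st=10,01$, and $\mp(1-z)X_2$ for $st=20,02$. They vanish in the five other cases.

Start the two-species process from $\Lambda(\zeta;\cdot)$, and consider the time derivative of the probability of $\tau_1,\dots,\tau_n$. The bond $(i,i+1)$, $1\le i\le n$, contributes the left side of (6.2), with $k=\zeta_{i+1}$, inserted in the word of length $n+1$ and summed over $\tau_{n+1}$.

Since $U[U,X_s]=0$, the commutator term survives only if $\zeta_i=0$ and $\zeta_{i+1}=1$. It is then exactly the change in $\Lambda$ when the token jumps from $i+1$ to $i$.

The other terms telescope. They leave $z\Lambda$, minus $z\delta_{\tau_11}$ times the word with $X_{\tau_1}$ deleted. Together with the boundary transitions, they give the word in which $\langle\zeta_1|X_{\tau_1}$ is replaced by $\langle\zeta_1|C_{\tau_1}$, where

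$$C_1=pX_0+zX_2+zX_1-z,\qquad C_2=(1-p)X_0,\qquad C_0=-(1-z)X_0 .$$

For each $s$ we have $\langle0|C_s=0$ and $\langle1|C_s=(1-z)\big(\langle0|-\langle1|\big)X_s$. This is the effect of removing a token from site 1 at rate $1-z$. ∎

*Proof of Theorem 2.3(a).* Since $a=1$, we have $h\le\frac12$. Suppose first that $0<z=vp<z^*$, so that $1-z>h$. Apply (F), with entrance rate $1-z$ and exit rate $h$, regarding the tokens as holes. This gives a stationary token measure with asymptotic density $h$ and with $(1-z)\operatorname{Prob}(\zeta_1=1)=j$. Let $\mu^z$ be its image under $\Lambda$. It is stationary, and $\mu^z(\tau_1=0)=j$.

The $\xi$-marginal of a bulk limit of $\mu^z$ is a mixture of Bernoulli measures with current $j$. Its mean hole density is at most $h$, since each hole uses a token. By strict concavity of $u(1-u)$, the mixture is $\nu$. Thus $\mu^z$ is a left state.

By construction, at every site

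$$\mu^z(\tau_i=2)=(1-p)\Big(1-\frac{\mu^z(\tau_i=0)}{1-z}\Big).$$

Letting $i\to\infty$ on average shows that the bulk limits have mean type 2 density $r(z)$. So (5.1) gives $z\ge z_0$. Taking $i=1$ gives

$$J_1(\mu^z)=pj+z(1-p)\Big(1-\frac j{1-z}\Big)=\Phi(z).$$

So Lemma 3.2 gives $z\le z_0$, and hence $z_0=vp$.

The case $p=0$ is covered by part (c). By Theorems 3.1 and 2.1, with $\beta_1=\beta_3=h$ and $\beta_2$ large, $z_0$ is nondecreasing in $\alpha_3$ and in $\alpha_1$ at fixed $a$. This gives $z_0=z^*$ when $vp\ge z^*$. It also gives the two bounds, by comparison with $p=\min(\alpha_1,\alpha_3/v)$ and $p=\max(\alpha_1,\alpha_3/v)$. If the latter exceeds 1, the upper bound is trivial. ∎

### 6.1. An explicit example

Take the left boundary $(p,1-p,vp)$, with $\beta_1=\beta_3=\beta$ and $\beta_2=\delta$. Then $h=\min(\beta,\frac12)$, and for all $v,p,\beta,\delta$,

$$J_0\to-h(1-h),\qquad J_2\to\frac{(v-u)(h-u)(1-h-u)}{v(1-u)},\qquad u=\min(vp,\ \beta+\delta,\ z^*).$$

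For $v=1$, and $\delta=1-\beta$ or $\delta=0$, these are the currents of the two integrable models of [CEMRV]. For general $v$, the type 2 particles flow to the right when $p<1$ and $vp<h$. They flow to the left when $\beta<\min(vp,\frac12)$ and $\delta>0$. In the maximal phase with $\beta<\min(v,\frac12)$, the current $J_1=\Phi(z^*)$ depends in general on $\beta$, whereas for $v=1$ it is always $\frac14$.
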